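\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Tail}{\mathrm{Tail}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Lone}[1]{\|#1\|_1}

\title{Strong Duality for Multiple-Good Auctions\\ with Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strong duality theorem for revenue maximization that assumes nothing about the distribution of a bidder's type. For any number of goods and of independent bidders, the optimal Bayesian revenue equals the least expected welfare of nonnegative submartingales whose paths pass through the bidders' types. This minimum is attained whenever it is finite. The distributions may differ across bidders and may have atoms, singular parts, unbounded support or infinite mean. Complementary slackness then gives necessary and sufficient conditions for an auction to be optimal. We also answer two questions of Daskalakis, Deckelbaum and Tzamos about a single buyer. We determine exactly the distributions for which their transportation formula is true, and we extend their stochastic dominance characterization to infinite menus and unbounded supports.
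\end{abstract}

\section{Introduction}

A seller holds $n$ goods and faces $m$ bidders, whose value vectors are drawn independently from known distributions $F^1,\dots,F^m$ on $\R^n_+$. We ask how much revenue she can expect, and how one proves that a given mechanism earns that much.

With one good, Myerson's virtual values answer both questions~\cite{Mye81}. With several goods and one additive buyer, Daskalakis, Deckelbaum and Tzamos~\cite{DDT17} found a replacement. They turn the density of the buyer's type into a signed measure $\mu$, and show that the optimal revenue is the value of a transportation problem for $\mu$. They deduce that a finite menu is optimal exactly when $\mu$ satisfies one stochastic dominance condition for each option. These theorems need a density with bounded derivatives on a bounded box. Unbounded types, infinite menus and multiple bidders were left open.

Later work, reviewed below, lifts some of these restrictions separately. We give a duality theorem that is free of all of them. This calls for a different dual problem, because the transportation formula is false for general distributions.

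\paragraph{Strong Duality.} Call a continuous process $Z$ in $\R^n_+$ a \emph{witness} for $F$ if its coordinates are submartingales and $Z_L$ has law $F$ at some random time $L$. The time $L$ need not be a stopping time. For additive bidders, our main result (Theorem~\ref{thm:main}) reads
\[
\Rev(F^1,\dots,F^m)=\min_{Z^1,\dots,Z^m}\ \sup_{s\ge0}\ \E\sum_{j=1}^n\max_i Z^i_{s,j},
\]
where the $Z^i$ are independent witnesses for the $F^i$. It holds for all Borel probability measures with finite optimal revenue, and otherwise no witnesses of finite cost exist. It also covers downward-closed feasibility constraints. For one additive buyer, it says that the optimal revenue is the least $L^1$ bound of a nonnegative submartingale that visits the buyer's type.

Weak duality comes from a multidimensional form of Doob's maximal inequality (Lemma~\ref{lem:max}). For the converse, we run the optimal dual flow of a finite instance backwards as a Markov chain, interpolate the chain by Brownian motion, and pass to a limit. Only the law of the path has to converge, so no regularity of the priors is needed.

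\paragraph{Characterization of Optimal Mechanisms.} Theorem~\ref{thm:slack} characterizes optimal auctions in the same generality. We then return to one additive buyer. Theorem~\ref{thm:transport} shows that, when the optimal revenue is finite, the transportation formula of~\cite{DDT17} holds if and only if the revenue available from types of norm above $b$ tends to zero as $b\to\infty$. Theorem~\ref{thm:menu} proves the stochastic dominance characterization for arbitrary menus, as~\cite{DDT17} expected, and allows unbounded supports. It keeps a regularity assumption on the density, since it is a statement about the measure $\mu$.

\paragraph{Related Work.} For one buyer, Kleiner and Manelli~\cite{KM19} gave a short proof of the duality in~\cite{DDT17}. Backhoff-Veraguas and Pammer~\cite{BP22} derived it from weak optimal transport~\cite{GRST17,BBP19}, which covers unbounded domains when $\mu$ is a measure with a finite first moment. We use their approach to prove Theorem~\ref{thm:menu}. Zhong~\cite{Zho26} proved a flow duality, with attainment, for one buyer and any distribution on a compact box. Feasibility in that dual is a dominance relation, tested against all convex nondecreasing functions. Hart and Nisan~\cite{HN26} showed that an optimal one-buyer mechanism exists when the mean is finite. Optimality conditions on individual bunches go back to Rochet and Chon\'e~\cite{RC98}, who assume strictly convex production costs.

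For several bidders, Cai, Devanur and Weinberg~\cite{CDW16} wrote the linear programming dual for finite type spaces in terms of flows. Kolesnikov, Sandomirskiy, Tsyvinski and Zimin~\cite{KSTZ22} proved strong duality, with attainment, for identically distributed additive bidders with a positive density on a cube. Yin~\cite{Yin26} constructs the optimal auction for uniform values. We know of no earlier strong dual that covers arbitrary priors, even for one buyer with unrestricted tails, or for two bidders with bounded types.

Several of our tools are borrowed. Lemma~\ref{lem:finite} starts from the flows of~\cite{CDW16}, and such flows are also read as Markov chains in~\cite{BCW26}. Replacing competition by a convex production cost follows~\cite{KSTZ22}. Lemma~\ref{lem:round} adapts the surrogate matching of~\cite{HKM11,BH11} and the price discount of~\cite{DW12,RW15}. The proof of Lemma~\ref{lem:max} is in the spirit of the trading proofs of Doob's inequalities~\cite{ABP13}. For one good, our witnesses are the embeddings of Az\'ema and Yor~\cite{AY79}.

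\section{Revenue Maximization with Arbitrary Priors}

\subsection{Setting up the Problem}

Bidder $i$ has a type $X^i\sim F^i$, where $F^i$ is a Borel probability measure on $\R^n_+$. Types are independent across bidders, and we write $F=(F^1,\dots,F^m)$. Feasible allocations $a=(a^1,\dots,a^m)$ form a polytope $\cA\subseteq[0,1]^{m\times n}$. We assume that $\cA$ contains every unit vector and is downward closed: if $0\le a'\le a\in\cA$ then $a'\in\cA$. A bidder of type $x$ who receives $a^i$ and pays $\tau$ has utility $a^i\cdot x-\tau$.

The main case is that of additive bidders, $\cA=\{a\ge0:\sum_ia^i_j\le1\text{ for all }j\}$. Unit demand also fits, and so do combinatorial valuations if coordinates index bundles. Let $\cA_i$ be the projection of $\cA$ to row $i$. For nonnegative arguments put
\[
W(z^1,\dots,z^m)=\max_{a\in\cA}\sum_ia^i\cdot z^i,\qquad W_i(z^i)=\max_{p\in\cA_i}p\cdot z^i .
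\]
These welfare functions are convex and nondecreasing. They satisfy $\Lone{z^i}\le nW_i(z^i)$ and $\max_iW_i(z^i)\le W(z)\le\sum_iW_i(z^i)$.

A \emph{mechanism} consists of a Borel allocation rule $a:(\R^n_+)^m\to\cA$ and Borel interim payments $t^i:\R^n_+\to\R$. With $q^i(x)=\E\,a^i(x,X^{-i})$, we require Bayesian incentive compatibility (IC) and interim individual rationality (IR):
\[
q^i(x)\cdot x-t^i(x)\ \ge\ \max\{0,\ q^i(y)\cdot x-t^i(y)\}\qquad\text{for all }x,y\in\R^n_+ .
\]
The constraints of type $0$ give $t^i(0)\le0$ and $t^i\ge t^i(0)$. Subtracting $t^i(0)$ from $t^i$ preserves IC and IR and does not lower revenue. So we assume $t^i(0)=0$, and then $0\le t^i(x)\le\Lone x$. The optimal revenue is
\[
\Rev(F)=\sup_{(a,t)}\sum_i\E\,t^i(X^i)\in[0,\infty].
\]

\subsection{Menus}

The \emph{menu} of bidder $i$ is the closure $K^i$ of $\{(q^i(x),t^i(x)):x\in\R^n_+\}\cup\{(0,0)\}$. An option $(p,\tau)\in K^i$ is a \emph{favorite} of $z$ if it maximizes $p\cdot z-\tau$ over $K^i$. Thus $(q^i(x),t^i(x))$ is a favorite of $x$. The options that give $z$ at least a given utility form a compact set, so favorites exist. Whenever we choose among maximizers, we do so in a Borel way. This is possible because a Borel set with compact sections has a Borel selector~\cite[Theorem 18.18]{Kec95}.

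\section{The Submartingale Duality Theorem}

\subsection{Probabilistic Preliminaries}

\begin{definition}[Witness]
A \emph{witness} for a distribution $G$ on $\R^n_+$ is a pair $(Z,L)$, defined on some probability space, such that:
\begin{itemize}
\item $Z=(Z_s)_{s\ge0}$ has continuous paths in $\R^n_+$, and each coordinate is a submartingale in the filtration $(\mathcal F_s)$ generated by $Z$;
\item $L$ is a random variable in $[0,\infty)$, and $Z_L$ has law $G$.
\end{itemize}
A \emph{dual solution} for $F$ is a family of independent witnesses $(Z^i,L^i)$ for the $F^i$. Its cost is
\[
\cost(Z)=\sup_{s\ge0}\E\,W(Z^1_s,\dots,Z^m_s).
\]
\end{definition}

By Jensen's inequality, $\E W(Z_s)$ and $\E W_i(Z^i_s)$ are nondecreasing in $s$. If the cost is finite, each $Z^i$ is bounded in $L^1$. It then converges almost surely to an integrable limit $Z^i_\infty$, though not necessarily in $L^1$.

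\subsection{Duality between Mechanisms and Witnesses}

\begin{theorem}[Strong Duality for Arbitrary Priors]\label{thm:main}
For all Borel probability measures $F^1,\dots,F^m$ on $\R^n_+$,
\[
\Rev(F)=\inf\{\cost(Z):Z\text{ is a dual solution for }F\},
\]
where $\inf\emptyset=\infty$. The infimum is attained whenever it is finite. The supremum defining $\Rev(F)$ is attained whenever every $F^i$ has finite mean.
\end{theorem}

Without a finite mean there may be no optimal mechanism, even for $m=n=1$~\cite{HN26}.

\begin{quote}
\textbf{Interpretation of the Dual Problem:} Imagine one buyer whose values evolve as $Z$. At any time he may return his option for a full refund and take a current favorite. His values do not fall on average, and no switch hurts him when he makes it. So his expected final utility is nonnegative, and his expected final payment is at most $\cost(Z)$. But he can arrange to end with the most expensive option chosen by any type on his path. That option costs at least $t(Z_L)$.
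\end{quote}

We prove weak duality now, and the rest of Theorem~\ref{thm:main} in Appendix~\ref{app:main}. To account for competition, we run the argument above with profits in place of prices.

Fix a mechanism and a bidder $i$, and drop the superscript. A \emph{potential} is a function $v$ with $v(0)=0$ that is a supremum of affine functions with slopes in $\cA_i$. It is convex and Lipschitz, and $0\le v\le W_i$ on $\R^n_+$. Put
\[
v^*(p)=\sup_{y\ge0}\,(p\cdot y-v(y))\in[0,\infty].
\]
This function is lower semicontinuous, and $v^*(0)=0$. The \emph{profit} of an option $(p,\tau)$ is $\tau-v^*(p)$. Let $\pi(z)$ be the largest profit of a favorite of $z$, and let
\[
V(z,\theta)=\max\{p\cdot z-\tau:(p,\tau)\in K\text{ has profit at least }\theta\},
\]
with $\max\emptyset=-\infty$. Profit is upper semicontinuous, and a lower bound on utility bounds the price. By compactness, these maxima are attained, and $\pi$ and $V$ are upper semicontinuous. In particular $V(z,\cdot)$, being nonincreasing, is left-continuous. For a witness $(Z,L)$ define
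\[
\Pi_s=\max\Big\{0,\ \max_{r\le s}\pi(Z_r)\Big\},\qquad \Pi_\infty=\lim_{s\to\infty}\Pi_s,\qquad V_s=V(Z_s,\Pi_s).
\]
The processes $\Pi_s$ and $V_s$ are finite and adapted. Since $p\cdot z\le v(z)+v^*(p)$,
\begin{equation}\label{eq:young}
\Pi_s+V_s\le v(Z_s)\le W_i(Z_s).
\end{equation}

\begin{lemma}[Maximal Inequality]\label{lem:max}
The process $(V_s)$ is a submartingale and $V_0\ge0$. Consequently $\E\,\Pi_s\le\E\,v(Z_s)$.
\end{lemma}

For $v=W_i$, profit equals price, and we get $\E\sup_st(Z_s)\le\sup_s\E W_i(Z_s)$. For one good sold at a posted price, this is Doob's inequality.

\begin{proof}
If $\pi(Z_0)\ge0$, some favorite of $Z_0$ has profit $\Pi_0$. Otherwise $\Pi_0=0$, which is the profit of $(0,0)$. In both cases $V_0\ge0$.

Fix $r<s$, $\epsilon>0$ and an integer $N$. Put $\sigma_0=r$, $\sigma_{N+1}=\infty$, and
\[
\sigma_k=\inf\{h\ge r:\pi(Z_h)\ge\Pi_r+k\epsilon\},\qquad1\le k\le N.
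\]
The set in braces is closed, so the $\sigma_k$ are stopping times and each finite infimum is attained. Let $(p_0,\tau_0)$ attain $V_r$. For $k\ge1$ with $\sigma_k\le s$, let $(p_k,\tau_k)$ be a most profitable favorite of $Z_{\sigma_k}$. Let $\kappa$ be the last index with $\sigma_\kappa\le s$.

Type $Z_{\sigma_k}$ weakly prefers option $k$ to option $k-1$. Telescoping gives
\[
p_\kappa\cdot Z_s-\tau_\kappa\ \ge\ V_r+\sum_{k=0}^N\mathbf 1_{\{\sigma_k\le s\}}\,p_k\cdot(Z_{\sigma_{k+1}\wedge s}-Z_{\sigma_k\wedge s}).
\]
The vector $\mathbf 1_{\{\sigma_k\le s\}}p_k$ is bounded, nonnegative and $\mathcal F_{\sigma_k\wedge s}$-measurable. By optional sampling, the sum has nonnegative expectation given $\mathcal F_r$. Option $\kappa$ has profit at least
\[
\Pi_r+\kappa\epsilon\ \ge\ \theta_{N,\epsilon}:=\min\{\Pi_s-\epsilon,\ \Pi_r+N\epsilon\}.
\]
Hence $\E[V(Z_s,\theta_{N,\epsilon})\mid\mathcal F_r]\ge V_r$.

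Let $N\to\infty$ and then $\epsilon\downarrow0$. The integrand is at most $\Lone{Z_s}$, and it decreases to $V_s$ by left-continuity. So $\E[V_s\mid\mathcal F_r]\ge V_r$. The case $r=0$ shows that $V_s$ is integrable with $\E V_s\ge0$. The last claim follows from~\eqref{eq:young}.
\end{proof}

We next choose the potentials to fit the mechanism.

\begin{definition}[Virtual Values]
Fix a mechanism and a dual solution of finite cost. \emph{Virtual values} are random vectors $Y^i$, together with potentials $v^i$, such that $Y^i$ has the law of $Z^i_\infty$, the pairs $(X^i,Y^i)$ are independent across bidders, and $q^i(X^i)$ is almost surely a subgradient of $v^i$ at $Y^i$.
\end{definition}

Virtual values always exist. Any two Borel probability measures on $\R^n$ have a coupling with cyclically monotone support~\cite{McC95}. A cyclically monotone set of pairs $(y,p)$ lies in the subdifferential of a proper convex function, which is a supremum of affine functions whose slopes $p$ occur in the set~\cite[Theorem 24.8 and its proof]{Roc70}. Apply these facts to the laws of $Z^i_\infty$ and $q^i(X^i)$. The slopes lie in the compact set $\cA_i$, so the function is finite, and subtracting a constant makes it a potential. Finally, draw $X^i$ from $F^i$ conditionally on the value of $q^i$, independently across bidders.

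\begin{lemma}[Weak Duality]\label{lem:weak}
Take any mechanism, any dual solution of finite cost, and any virtual values. Then
\[
\cost(Z)-\sum_i\E\,t^i(X^i)=\Delta_0+\sum_i(\Delta^i_1+\Delta^i_2+\Delta^i_3),
\]
where the following terms are finite and nonnegative (superscripts $i$ are omitted on the right of the last three):
\begin{align*}
\Delta_0&=\E\Big[W(Y)-\sum_ia^i(X)\cdot Y^i\Big],\\
\Delta^i_1&=\E\big[\Pi_\infty-t(Z_L)+v^*(q(Z_L))\big],\\
\Delta^i_2&=\lim_{s\to\infty}\E\,V_s,\\
\Delta^i_3&=\lim_{s\to\infty}\E\big[W_i(Z_s)-\Pi_s-V_s\big]-\E\big[W_i(Z_\infty)-v(Z_\infty)\big].
\end{align*}
\end{lemma}

\begin{proof}
Fix $i$. The quantities $\E W_i(Z_s)$, $\E\Pi_s$ and $\E V_s$ are nonnegative and nondecreasing in $s$. By~\eqref{eq:young} they are at most $\cost(Z)$, so the limits exist and are finite. The subgradient condition gives $v^*(q(X^i))=q(X^i)\cdot Y^i-v(Y^i)$, which is integrable.

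We have $\Delta_0\ge0$ by feasibility, and $\Delta^i_2\ge0$ by Lemma~\ref{lem:max}. The option of type $Z_L$ is one of its favorites, so its profit is at most $\Pi_\infty$. Thus $t(Z_L)$ is integrable and $\Delta^i_1\ge0$. By~\eqref{eq:young}, $W_i(Z_s)-\Pi_s-V_s\ge W_i(Z_s)-v(Z_s)\ge0$, and Fatou's lemma gives $\Delta^i_3\ge0$.

Put $e_i=\lim_s\E W_i(Z^i_s)-\E W_i(Z^i_\infty)$. Since $Z_L\sim X^i$ and $Z_\infty\sim Y^i$,
\[
\Delta^i_1+\Delta^i_2+\Delta^i_3=e_i+\E[q^i(X^i)\cdot Y^i]-\E\,t^i(X^i).
\]
By independence, $\E[q^i(X^i)\cdot Y^i]=\E[a^i(X)\cdot Y^i]$ and $\E W(Y)=\E W(Z_\infty)$. So it remains to show that
\begin{equation}\label{eq:escape}
\cost(Z)=\E\,W(Z_\infty)+\sum_ie_i .
\end{equation}
Let $D(z)=\sum_iW_i(z^i)-W(z)$. As $W\ge\max_iW_i$,
\[
0\le D(z)\le\sum_{i<k}\sqrt{W_i(z^i)\,W_k(z^k)} .
\]
By independence, $D(Z_s)$ is bounded in $L^2$. Therefore $\E D(Z_s)\to\E D(Z_\infty)$, which is~\eqref{eq:escape}.
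\end{proof}

\begin{theorem}[Characterization of Optimal Auctions]\label{thm:slack}
Suppose $\Rev(F)<\infty$. A mechanism is optimal if and only if there are a dual solution of finite cost and virtual values such that:
\begin{enumerate}
\item almost surely, $a(X)$ maximizes $\sum_ia^i\cdot Y^i$ over $\cA$;
\item for each bidder, $t(Z_L)-v^*(q(Z_L))=\Pi_\infty$ almost surely;
\item for each bidder, $(V_s)$ is a martingale with $V_0=0$;
\item for each bidder $i$, $\E[W_i(Z_s)-\Pi_s-V_s]\to\E[W_i(Z_\infty)-v(Z_\infty)]$.
\end{enumerate}
For an optimal mechanism, these conditions hold for every optimal dual solution and all virtual values.
\end{theorem}

\begin{proof}
The conditions say exactly that all the terms in Lemma~\ref{lem:weak} vanish, that is, that the revenue equals $\cost(Z)$. By weak duality, this implies optimality. Conversely, Theorem~\ref{thm:main} provides a dual solution of cost $\Rev(F)$, and the revenue of an optimal mechanism equals the cost of every such solution.
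\end{proof}

\begin{quote}
\textbf{Interpretation of the Conditions:} Condition 1 is virtual welfare maximization. Condition 2 says that the actual type is the most profitable type on its path. Condition 3 says that a buyer who may move only to ever more profitable options gains nothing on average, either from switching or from the drift of his values. Condition 4 concerns the end of the path. For uniformly integrable $Z$, it says that the first inequality in~\eqref{eq:young} becomes tight, so the option finally held is efficient for $Z_\infty$ at production cost $v^*$.
\end{quote}

\section{Examples and Interpretation}\label{sec:examples}

\begin{example}[One good, one buyer]\label{ex:one}
Let $F$ be any distribution with $r^*=\sup_pp\,F([p,\infty))<\infty$. Let $Z$ be Brownian motion started at $r^*$ and stopped at $0$. Its maximum $M$ satisfies $\Pr[M\ge p]=\min\{1,r^*/p\}\ge F([p,\infty))$. So we can couple $X\sim F$ with $Z$ so that $X\le M$. The path covers $[0,M]$, hence it visits $X$. This witness has cost $r^*$, which shows that no mechanism beats posted prices.
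\end{example}

\begin{example}[One good, several bidders]
Let a bidder's distribution function $F$ have a positive continuous density $f$ on $[0,\bar x]$. Suppose that $\phi(x)=x-(1-F(x))/f(x)$ is strictly increasing, with zero $p^*$. Start a Brownian motion at $r^*=p^*(1-F(p^*))$, and stop it when it falls to $\phi^+$ of its running maximum. This is the Az\'ema--Yor rule~\cite{AY79}. The final maximum $M$ satisfies
\[
\Pr[M\ge x]=\exp\Big(-\int_{r^*}^x\frac{dy}{y-\phi^+(y)}\Big)=
\begin{cases}r^*/x,&r^*\le x\le p^*,\\1-F(x),&p^*\le x\le\bar x.\end{cases}
\]
Under the quantile coupling, $X=M$ when $M\ge p^*$. Otherwise $X\le M$ and the path ends at $0$. So the path visits $X$ and ends at $\phi^+(X)$. These witnesses have cost $\E\max_i\phi_i^+(X^i)$, which is Myerson's revenue.
\end{example}

\begin{example}[Several goods, one additive buyer]
Let $Z$ be any continuous martingale in $\R^n_+$ that starts at $z\ne0$ and tends to $0$. Let $X$ be its position when $\Lone{Z}$ first reaches its overall maximum. Then $\Pr[\Lone X\ge p]=\Lone z/p$ for $p\ge\Lone z$, so the grand bundle earns $\Lone z$ at each such price. Since $Z$ is a witness of cost $\Lone z$, grand bundling is optimal. These distributions have infinite mean, and they need not have densities.
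\end{example}

\section{The Reach of the Transportation Dual}

From now on there is one additive buyer, so $\cA=[0,1]^n$. We first state the dual of~\cite{DDT17} for a general distribution. Let $\cU$ be the cone of Lipschitz, convex, nondecreasing functions on $\R^n_+$. For a finite measure $F$ and $u\in\cU$, put
\[
\langle\mu_F,u\rangle=\int\big(u'(x;x)-u(x)+u(0)\big)\,dF(x)\in[0,\infty],
\]
where $u'(x;x)$ is the one-sided derivative at $x$ in direction $x$. If $u$ is $1$-Lipschitz in $\ell_1$, the integrand is the payment of type $x$ in the seller-favorable mechanism with utility $u-u(0)$. Hence $\Rev(F)$ is the supremum of $\langle\mu_F,u\rangle$ over such $u$~\cite{HR15,HN26}. We use this formula also for measures of mass less than one. For the densities of~\cite{DDT17}, $\mu_F$ is their transformed measure, with its unit atom placed at the origin.

The transportation dual is
\[
\Tr(F)=\inf\Big\{\int\Lone{x-y}\,d\gamma\ :\ \int(u(x)-u(y))\,d\gamma\ge\langle\mu_F,u\rangle\ \text{ for all }u\in\cU\Big\},
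\]
where $\gamma$ ranges over positive measures on $\R^n_+\times\R^n_+$ with $\int\Lone{x-y}\,d\gamma<\infty$. Define
\[
\Tail(F)=\lim_{b\to\infty}\Rev\big(F|_{\{\Lone x>b\}}\big).
\]

\begin{theorem}[Transportation Dichotomy]\label{thm:transport}
If $\Tail(F)=0$, then $\Tr(F)=\Rev(F)<\infty$, and the infimum is attained if $F$ has bounded support. If $\Tail(F)>0$, then $\Tr(F)=\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:transport}. The bounded case is a transportation counterpart of the flow duality in~\cite{Zho26}. Since $t(x)\le\Lone x$, a finite mean implies $\Tail(F)=0$. On the other hand, the smooth density $(1+x)^{-2}$ on $\R_+$ has $\Rev(F)=\Tail(F)=1$. It admits no transportation certificate, while Example~\ref{ex:one} gives it an exact witness.

\section{Characterizing Optimal Mechanisms with Arbitrary Menus}

Let $\cX=\{x\in\R^n:x^{\low}_j\le x_j\le x^{\mathrm{high}}_j\text{ for all }j\}$, where $0\le x^{\low}_j<x^{\mathrm{high}}_j\le\infty$. Let $F$ have finite mean and a locally Lipschitz density $f$ on $\cX$. As in~\cite{DDT17}, put
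\[
\mu=\delta_{x^{\low}}+f(x)\,(x\cdot\hat n)\,dS-\big(\nabla f(x)\cdot x+(n+1)f(x)\big)\,dx,
\]
where $dS$ is surface measure on $\partial\cX$ and $\hat n$ is the outer normal. We assume
\begin{equation}\label{eq:moment}
\int(1+\Lone x)\,d|\mu|<\infty .
\end{equation}
This is automatic when $\cX$ is bounded. It also holds for products of exponential laws, and for products of Pareto laws with finite means.

In this section a mechanism is an IC and IR Borel map $o=(q,t)$ defined on $\cX$, with utility $u(x)=q(x)\cdot x-t(x)$. It is \emph{seller-favorable}~\cite{HR15} if each type receives a most expensive option among its favorites in $o(\cX)$. Any mechanism becomes seller-favorable if we give each type a most expensive favorite from the closure of $o(\cX)$. This changes only an $F$-null set of outcomes, since the favorite is unique at interior points where $u$ is differentiable.

For $p\in[0,1]^n$, write $\alpha\preceq_p\beta$ if $\int w\,d\alpha\le\int w\,d\beta$ for every continuous convex $w$ on $\cX$ that is nondecreasing in the coordinates with $p_j=0$ and nonincreasing in those with $p_j=1$. This is the order used in~\cite{DDT17}.

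\begin{definition}[Bunchwise Conditions]
A mechanism satisfies the \emph{bunchwise conditions} if $\mu_+$ and $\mu_-$ have the same image $\nu$ under $o$, and
\[
\mu_+^{p,\tau}\preceq_p\mu_-^{p,\tau}\qquad\text{for $\nu$-almost every option }(p,\tau).
\]
Here $\mu_\pm^{p,\tau}$ is the conditional probability of $\mu_\pm$ on the bunch $\{x:o(x)=(p,\tau)\}$.
\end{definition}

\begin{theorem}[Optimal Menus of Any Size]\label{thm:menu}
Under the assumptions of this section, a seller-favorable mechanism is optimal if and only if $u(x^{\low})=0$ and the bunchwise conditions hold.
\end{theorem}

The proof is in Appendix~\ref{app:menu}.

\begin{quote}
\textbf{Interpretation of the Bunchwise Conditions:} For a finite menu, $\nu$ is atomic and we obtain the optimal menu conditions of~\cite{DDT17}. For an infinite menu, a bunch may have probability zero, and yet optimality is still decided one bunch at a time. In the two-good Beta example of~\cite{DDT17}, the lotteries are bought along segments parallel to an axis. First-order dominance along these segments is used there as a sufficient condition. The exact condition is second-order dominance on almost every segment.
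\end{quote}

\section{Conclusions}

For independent bidders with arbitrary priors, a finite optimal revenue is always certified by submartingales that pass through the bidders' types. For one buyer, we found the exact range of the transportation dual, and we removed the finite-menu and bounded-support hypotheses from the stochastic dominance characterization.

Our results concern Bayesian incentive compatibility, and they use independence across bidders. We do not treat dominant strategies or correlated bidders. We also do not know whether the transportation infimum, like the infimum over witnesses, is attained for every distribution with finite mean.

\appendix

\section{Strong Duality: Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{From Flows to Paths}

Let each $G^i$ have finite support $S_i\subset\R^n_+$, with probabilities $g^i(y)>0$. Let $\LP(G)$ be the optimal revenue when reports, and the IC and IR constraints, are restricted to the sets $S_i$. This is a feasible and bounded linear program, with payments unrestricted in sign. We treat IR as the IC constraint towards an extra report $\varnothing$, with $q(\varnothing)=0$ and $t(\varnothing)=0$.

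Write $|\cdot|$ for the Euclidean norm. A witness has \emph{unit speed} if $Z$ is bounded and
\[
Z_s=\int_0^s\beta_r\,dr+\int_0^s\alpha_r\,dB_r,\qquad\beta_r\ge0,\qquad\Lone{\beta_r}+|\alpha_r|^2=\mathbf 1_{\{r<\zeta\}},
\]
where $B$ is a one-dimensional Brownian motion in some filtration, $\alpha$ and $\beta$ are progressive $\R^n$-valued processes, and $L\le\zeta<\infty$.

\begin{lemma}\label{lem:finite}
There is a dual solution for $G$ of cost $\LP(G)$ whose witnesses have unit speed.
\end{lemma}

\begin{proof}
\emph{The flow.} This step is the duality of~\cite{CDW16}. Let $\lambda^i(x,y)\ge0$ be optimal multipliers for the constraints that type $x\in S_i$ does not report $y\in S_i\cup\{\varnothing\}$. Then $\LP(G)$ is the maximum of the Lagrangian over all allocation rules with values in $\cA$ and all payments. Dropping the index, each bidder contributes
\[
\sum_yg(y)t(y)+\sum_{x,y}\lambda(x,y)\big[q(x)\cdot x-t(x)-q(y)\cdot x+t(y)\big].
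\]
The coefficient of each $t(y)$, $y\in S$, must vanish, so
\begin{equation}\label{eq:flow}
N(y):=\sum_{z\in S\cup\{\varnothing\}}\lambda(y,z)=g(y)+\sum_{x\in S}\lambda(x,y).
\end{equation}
Summing over $y$ gives $\sum_y\lambda(y,\varnothing)=1$. Write the coefficient of $q(y)$ as
\begin{equation}\label{eq:phi}
g(y)\phi(y)=N(y)\,y-\sum_{x\in S}\lambda(x,y)\,x .
\end{equation}
With independent $\hat X^i\sim G^i$, the Lagrangian is now $\E\sum_ia^i(\hat X)\cdot\phi^i(\hat X^i)$. As $\cA$ is downward closed,
\begin{equation}\label{eq:lp}
\LP(G)=\E\,W\big(\phi^1(\hat X^1)^+,\dots,\phi^m(\hat X^m)^+\big).
\end{equation}

\emph{The chain.} For each bidder we build a Markov chain whose states have locations in $\R^n_+$. It starts at $\varnothing$, located at $0$. Each $y\in S$ gives a state located at $y$, and an absorbing state $y^\dagger$ located at $\phi(y)^+$. From $\varnothing$ the chain moves to $x\in S$ with probability $\lambda(x,\varnothing)$. From $y\in S$ it moves to $x\in S$ with probability $\lambda(x,y)/N(y)$, and to $y^\dagger$ with probability $g(y)/N(y)>0$. These probabilities sum to one by~\eqref{eq:flow}. The expected next location is coordinatewise at least the current one. This is clear at $\varnothing$, and follows from~\eqref{eq:phi} at $y\in S$.

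The chain is absorbed after finitely many steps. The expected numbers of visits $\tilde N(x)$, $x\in S$, solve
\[
\tilde N(x)=\lambda(x,\varnothing)+\sum_{y\in S}\tilde N(y)\,\lambda(x,y)/N(y).
\]
The solution is unique, since the transition matrix on $S$ has row sums below one. As $N$ is a solution, $\tilde N=N$. So the chain is absorbed at $y^\dagger$ with probability $g(y)$. In other words, its last state $\hat X$ in $S$ has law $G$, and its final location is $\phi(\hat X)^+$.

\emph{The path.} We carry out each transition in continuous time. First move in a straight line, at unit $\ell_1$ speed, from the current location to the expected next location. Then go through the possible next states in order, asking of each whether it is the next state, until only one possibility remains. A question splits the current conditional mean of the next location into two conditional means, one for each answer. Run a standard Brownian motion along the segment between them until it hits an endpoint, and read off the answer. The exit probabilities are the correct ones because the mean is preserved. If the endpoints coincide, decide the answer by an independent coin.

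Stop the path at the time $\zeta$ of absorption. Let $L$ be the time at which the last transition begins. The path stays in the convex hull of the locations and has the required form, so it is a bounded submartingale. Moreover $Z_L=\hat X$ and $Z_\infty=\phi(\hat X)^+$. For independent bidders the cost is $\E W(Z_\infty)$, which is $\LP(G)$ by~\eqref{eq:lp}.
\end{proof}

\subsection{From Arbitrary Priors to Finite Ones}

Fix $\delta>0$. If $\Lone{X^i}\le1/\delta$, let $\hat X^i$ be $X^i$ rounded down to the grid $(\delta/n)\mathbb Z^n$. Otherwise let $\hat X^i=0$. The law $G^i_\delta$ of $\hat X^i$ has finite support, and it converges weakly to $F^i$ as $\delta\to0$.

\begin{lemma}\label{lem:round}
For every $\eta\in(0,1)$, we have $\Rev(F)\ge(1-\eta)\big(\LP(G_\delta)-m\delta/\eta\big)$.
\end{lemma}

\begin{proof}
Take an optimal solution of the finite program, fix a bidder, and drop the index. Given surcharges $\psi\in\R^S_+$, with $\psi(\varnothing)=0$, offer each $q(y)$ at the price $(1-\eta)t(y)+\psi(y)$. Type $x$ then has utility
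\[
u_\psi(x)=\max_{y\in S\cup\{\varnothing\}}\big[q(y)\cdot x-(1-\eta)t(y)-\psi(y)\big].
\]

\emph{Choosing the surcharges.} The function $\Psi(\psi)=\E[u_\psi(X)-u_0(X)]+g\cdot\psi$ is finite and convex. For $\psi\ge0$ and $h=\max_y\psi(y)$,
\[
\Psi(\psi)\ge h\min_yg(y)-\E\min\{u_0(X),h\}.
\]
The last expectation is $o(h)$ as $h\to\infty$. So $\Psi$ has a minimizer $\psi$ on $\R^S_+$.

Let the bidder pick a maximizer $J\in S\cup\{\varnothing\}$ in $u_\psi(X)$, using a lottery that depends only on the set of maximizers. The demand vectors $d(y)=\Pr[J=y]$, $y\in S$, that arise in this way form a polytope $\mathcal D$. By dominated convergence, the derivative of $\Psi$ at $\psi$ in a direction $\xi$ is $\max_{d\in\mathcal D}(g-d)\cdot\xi$. Hence the subdifferential is $g-\mathcal D$. Minimality gives $d\in\mathcal D$ with
\begin{equation}\label{eq:clear}
d\le g,\qquad\psi(y)=0\ \text{ whenever }d(y)<g(y).
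\end{equation}
Fix lotteries that produce this $d$.

\emph{The mechanism.} Draw $J$ on behalf of each bidder, given his report. If $J\in S$, his surrogate is $J$. Otherwise draw his surrogate with probabilities proportional to $g-d$, or arbitrarily if $g=d$. Since $\Pr[J=\varnothing]=\sum_y(g(y)-d(y))$, the surrogates are independent with laws $G^i_\delta$. Run the finite allocation rule on the surrogates, and withhold the goods of bidders with $J=\varnothing$. The expected allocation lies in $\cA$. Given $J$, a bidder receives $q(J)$ in expectation, and we charge the price listed above. Every report yields a mixture of listed options, and the truthful report yields a mixture of best ones. So the mechanism is IC and IR on all of $\R^n_+$.

\emph{Its revenue.} Put $w(y)=(\eta t(y)-\psi(y))^+$, so that $w(\varnothing)=0$. Type $X$ weakly prefers $J$ to $\hat X$ at the new prices. Type $\hat X$ weakly prefers $\hat X$ to $J$ at the old prices. Adding these two inequalities gives
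\[
\eta t(J)-\psi(J)\ \ge\ \eta t(\hat X)-\psi(\hat X)-\Lone{X-\hat X}.
\]
Thus $w(J)\ge w(\hat X)-\delta$ when $\Lone X\le1/\delta$. The same holds when $\Lone X>1/\delta$, because then $\hat X=0$, and IR gives $t(0)\le0$ and so $w(0)=0$. Taking expectations and using~\eqref{eq:clear},
\[
\eta\sum_y(g(y)-d(y))\,t(y)\le\sum_y(g(y)-d(y))\,w(y)\le\delta .
\]
The bidder's expected payment is therefore at least
\[
(1-\eta)\sum_yd(y)t(y)\ge(1-\eta)\Big(\sum_yg(y)t(y)-\delta/\eta\Big).
\]
Summing over the bidders completes the proof.
\end{proof}

\subsection{Passing to the Limit}

\begin{lemma}\label{lem:compact}
Let $(Z^{(k)},L_k)$ be unit-speed witnesses for distributions that converge weakly to $G$. Suppose that $\E\Lone{Z^{(k)}_s}\le c$ for all $k$ and $s$. Then a subsequence converges in law, in $C([0,\infty),\R^n_+)\times[0,\infty)$, to a witness for $G$.
\end{lemma}

\begin{proof}
Paths carry the topology of locally uniform convergence. We omit $k$. We have $Z_0=0$, and the Burkholder--Davis--Gundy inequality gives
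\[
\E|Z_s-Z_r|^4\le C\big((s-r)^2+(s-r)^4\big),
\]
where $C$ depends only on $n$. By Kolmogorov's criterion the laws of the paths are tight. Also, for each $s$, the variables $Z^{(k)}_s$ are uniformly integrable.

Next we show that the times $L_k$ are tight. Let $\rho=\inf\{s:\Lone{Z_s}\ge b\}$. Doob's inequality gives $\Pr[\rho<\infty]\le c/b$. The drift satisfies $\E\int_0^\infty\Lone{\beta_r}\,dr=\E\Lone{Z_\infty}\le c$. Since $Z_r\cdot\beta_r\ge0$, It\^o's formula for $|Z|^2$ gives
\[
\E\int_0^{s\wedge\rho}|\alpha_r|^2\,dr\le\E|Z_{s\wedge\rho}|^2\le b\,\E\Lone{Z_{s\wedge\rho}}\le bc .
\]
By unit speed, $\E[\zeta\wedge\rho]\le c+bc$. Hence
\[
\Pr[L>T]\le\Pr[\zeta>T]\le\frac cb+\frac{c+bc}T .
\]
With $b=\sqrt T$, this tends to zero as $T\to\infty$, uniformly in $k$.

Let $(Z,L)$ be a subsequential limit in law. Evaluation of a path at a time is jointly continuous, so $Z_L\sim G$. Let $r<s$, and let $H\ge0$ be a bounded continuous function of the path on $[0,r]$. The coordinatewise inequality $\E[H\,(Z_s-Z_r)]\ge0$ passes to the limit by uniform integrability. It extends to bounded Borel $H\ge0$, so $Z$ is a submartingale in its own filtration.
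\end{proof}

\begin{proof}[Proof of the duality formula and of dual attainment]
By Lemma~\ref{lem:weak}, every dual solution costs at least $\Rev(F)$. This settles the case $\Rev(F)=\infty$, so suppose $\Rev(F)<\infty$. Lemma~\ref{lem:round} with $\delta=1/k$ and $\eta=\sqrt\delta$ gives
\[
\limsup_k\LP(G_{1/k})\le\Rev(F).
\]
Take the dual solutions $Z^{(k)}$ of Lemma~\ref{lem:finite} for $G_{1/k}$. Since $\Lone{z^i}\le nW(z)$, Lemma~\ref{lem:compact} applies to each bidder. Along a common subsequence we obtain independent witnesses for the $F^i$. The function $W$ is continuous and nonnegative. So for every $s$, along that subsequence,
\[
\E\,W(Z_s)\le\liminf_k\E\,W(Z^{(k)}_s)\le\limsup_k\LP(G_{1/k})\le\Rev(F).
\]
Thus $\cost(Z)=\Rev(F)$.
\end{proof}

\subsection{Existence of an Optimal Mechanism}

Suppose that all means are finite. For one buyer, existence is proved in~\cite{HN26}. In general, take mechanisms whose revenues tend to $\Rev(F)$. Their allocation rules are bounded in $L^2(F^1\otimes\dots\otimes F^m)$, and the functions $t^i(x)/(1+\Lone x)$ are bounded in $L^2(F^i)$. By weak compactness and Mazur's lemma, convex combinations of the tails of the sequence converge in these spaces to some $(a,t)$. We may take $a$ Borel with values in $\cA$.

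The combinations are mechanisms, and their interim allocations also converge in $L^2$. Along a subsequence, the interim rules converge pointwise on Borel sets $\Omega_i$ with $F^i(\Omega_i)=1$. So $(a,t)$ is IC and IR within these sets. By dominated convergence its revenue is $\Rev(F)$.

Assign to each $x\notin\Omega_i$ a favorite $(p,\tau)$ from the closure of $\{(q^i(y),t^i(y)):y\in\Omega_i\}\cup\{(0,0)\}$, and charge $\tau$. If $i$ is the only bidder who reports outside his set, give him $p$ and give the others nothing. This is feasible by downward closure. If several bidders report outside their sets, allocate nothing. The interim rules on the $\Omega_i$ are unchanged, and every type now receives a favorite. This mechanism is optimal, which completes the proof of Theorem~\ref{thm:main}. \qed

\section{The Transportation Dual: Proof of Theorem~\ref{thm:transport}}\label{app:transport}

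Testing the constraint on $\gamma$ against $1$-Lipschitz functions gives $\Rev(F)\le\Tr(F)$.

\paragraph{Bounded support.} Let $F$ be a finite measure on a cube $Q=[0,b]^n$, and let $\mathbf e_j$ be the unit vectors. For $u\in\cU$ put
\[
\kappa(u)=\max_{x\in Q,\ 1\le j\le n}\big(u(x+\mathbf e_j)-u(x)\big).
\]
At each $x\in Q$, choose a subgradient $p(x)\ge0$ with $p(x)\cdot x=u'(x;x)$. One exists because $z\mapsto u(z^+)$ is a convex nondecreasing extension of $u$ to $\R^n$. Its coordinates are at most $\kappa(u)$. So for $\kappa>\kappa(u)$, the function
\[
\tilde u(z)=\kappa^{-1}\sup_{x\in Q}\big[u(x)+p(x)\cdot(z-x)\big]
\]
lies in $\cU$ and is $1$-Lipschitz. It equals $u/\kappa$ on $Q$ and has the subgradient $p(x)/\kappa$ at $x\in Q$. Hence $\langle\mu_F,u\rangle\le\kappa\langle\mu_F,\tilde u\rangle\le\kappa\Rev(F)$. Letting $\kappa\downarrow\kappa(u)$, we obtain
\[
\inf_{u\in\cU}\ \max_\sigma\Big[\Rev(F)\int\big(u(x+\mathbf e_j)-u(x)\big)\,d\sigma(x,j)-\langle\mu_F,u\rangle\Big]\ge0,
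\]
where $\sigma$ ranges over the weakly compact convex set of probability measures on $Q\times\{1,\dots,n\}$. The bracket is finite, affine in each variable, and continuous in $\sigma$. By the minimax theorem~\cite{Fan53}, a single $\sigma$ makes it nonnegative for all $u$. Let $\gamma$ be $\Rev(F)$ times the law of $(x+\mathbf e_j,x)$ under this $\sigma$. It is feasible and has cost $\Rev(F)$.

\paragraph{Vanishing tail.} Suppose $\Tail(F)=0$, and fix $\epsilon>0$. Choose $b_1<b_2<\cdots$ tending to infinity with $\Rev(F|_{\{\Lone x>b_k\}})\le\epsilon2^{-k}$. In particular $\Rev(F)\le b_1+\epsilon<\infty$. Let $F_0$ be the restriction of $F$ to $\{\Lone x\le b_1\}$, and let $F_k$ be its restriction to $\{b_k<\Lone x\le b_{k+1}\}$. Take an optimal $\gamma_k$ for each $F_k$. Since $\langle\mu_F,u\rangle=\sum_k\langle\mu_{F_k},u\rangle$, the measure $\sum_k\gamma_k$ is feasible for $F$. Its cost is $\sum_k\Rev(F_k)\le\Rev(F)+\epsilon$.

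\paragraph{The converse.} Suppose that $\gamma$ is feasible and has finite cost. Given a mechanism with menu $K$, and $h>0$, put
\[
u_h(z)=\max\big\{0,\ \sup\{p\cdot z-\tau:(p,\tau)\in K,\ \tau\ge h\}\big\}.
\]
This function lies in $\cU$, is $1$-Lipschitz, and vanishes where $\Lone z\le h$. If $t(x)\ge h$, then $u_h(x)=q(x)\cdot x-t(x)$ and $q(x)$ is a subgradient of $u_h$ at $x$. In that case $u_h'(x;x)-u_h(x)\ge t(x)$. Therefore
\begin{align*}
\int_{\Lone x>b}t\,dF&\le h\,F(\Lone x>b)+\langle\mu_F,u_h\rangle\\
&\le h\,F(\Lone x>b)+\int_{\Lone x>h}\Lone{x-y}\,d\gamma(x,y).
\end{align*}
Take the supremum over mechanisms, let $b\to\infty$, and then let $h\to\infty$. This gives $\Tail(F)=0$. \qed

\section{The Bunchwise Conditions: Proof of Theorem~\ref{thm:menu}}\label{app:menu}

\subsection{Preliminaries}

For every Lipschitz $u$ on $\cX$,
\begin{equation}\label{eq:parts}
\int(\nabla u\cdot x-u)\,f\,dx=\int u\,d\mu-u(x^{\low}).
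\end{equation}
For compactly supported $u$, this is the divergence theorem. In general, apply it to $u(x)\chi(x/b)$, where $\chi$ is smooth, compactly supported and equal to $1$ on the unit $\ell_1$ ball. The term containing $\nabla\chi$ is $O\big(\int_{\Lone x\ge b}(1+\Lone x)\,dF\big)$. So~\eqref{eq:parts} follows as $b\to\infty$, by~\eqref{eq:moment} and dominated convergence.

Taking $u=1$ gives $\mu(\cX)=0$. The utilities of mechanisms are exactly the nonnegative, convex, nondecreasing, $1$-Lipschitz functions, and $q=\nabla u$ almost everywhere~\cite{DDT17}. So~\eqref{eq:parts} is the revenue of the mechanism, and
\begin{equation}\label{eq:primal}
\Rev(F)=\sup\Big\{\int u\,d\mu:u\text{ convex, nondecreasing and $1$-Lipschitz on }\cX\Big\}.
\end{equation}
As $\Rev(F)>0$, the mass $M=\mu_+(\cX)=\mu_-(\cX)$ is positive.

We use the following weak transport theorem~\cite{BBP19}; see also~\cite[Section 3]{BP22}. Let $\mathcal P_1$ be the space of probability measures on $\cX$ with finite mean, under the Wasserstein-$1$ topology, and let $\alpha,\beta\in\mathcal P_1$. Let $c(x,\rho)$ be lower semicontinuous on $\cX\times\mathcal P_1$, bounded below, and convex in $\rho$. Then
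\[
\min_{(\rho_x)}\int c(x,\rho_x)\,d\alpha(x)=\sup_g\Big(\int g^c\,d\alpha-\int g\,d\beta\Big),\qquad g^c(x)=\inf_{\rho\in\mathcal P_1}\Big[c(x,\rho)+\int g\,d\rho\Big].
\]
The minimum is over kernels with $\int\rho_x\,d\alpha(x)=\beta$. The supremum is over continuous $g$ that are bounded below and grow at most linearly.

Take $\alpha=\mu_+/M$, $\beta=\mu_-/M$ and $c(x,\rho)=\Lone{(x-\bar\rho)^+}$, where $\bar\rho$ is the mean of $\rho$. This cost is continuous and jointly convex, and it is nondecreasing and $1$-Lipschitz in $x$. So $g^c$ is admissible in~\eqref{eq:primal}. Choosing $\rho=\delta_x$ shows that $g^c\le g$. The supremum is therefore at most $\Rev(F)/M$. We obtain a random pair $(\xi,\xi')$, with $\xi\sim\alpha$, $\xi'\sim\beta$ and $\xi'\sim\rho_\xi$ given $\xi$, such that
\begin{equation}\label{eq:wot}
M\,\E\Lone{(\xi-\bar\rho_\xi)^+}\le\Rev(F).
\end{equation}

\subsection{The Conditions Imply Optimality}

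Let $\tilde u$ be admissible in~\eqref{eq:primal}. For an option $(p,\tau)$, the function $w(x)=\tilde u(x)-p\cdot x+\tau$ is a test function for $\preceq_p$. On the bunch of this option it equals $\tilde u-u$. Hence
\[
\int(\tilde u-u)\,d\mu=\int\Big[\int(\tilde u-u)\,d\mu_+^{p,\tau}-\int(\tilde u-u)\,d\mu_-^{p,\tau}\Big]d\nu(p,\tau)\le0 .
\]
So $\int u\,d\mu=\Rev(F)$. Since $u(x^{\low})=0$, the mechanism is optimal by~\eqref{eq:parts}.

\subsection{Optimality Implies the Conditions}

Let $o=(q,t)$ be optimal and seller-favorable. By~\eqref{eq:parts} and~\eqref{eq:primal}, $u(x^{\low})=0$ and $\int u\,d\mu=\Rev(F)$. Using IC and then~\eqref{eq:wot},
\begin{align*}
\Rev(F)=M\,\E[u(\xi)-u(\xi')]&\le M\,\E[q(\xi)\cdot(\xi-\xi')]=M\,\E[q(\xi)\cdot(\xi-\bar\rho_\xi)]\\
&\le M\,\E\Lone{(\xi-\bar\rho_\xi)^+}\le\Rev(F).
\end{align*}
Equality holds throughout. So, almost surely:
\begin{itemize}
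\item[(a)] $o(\xi)$ is a favorite of $\xi'$;
\item[(b)] $(\bar\rho_\xi)_j>\xi_j$ only if $q_j(\xi)=0$, and $(\bar\rho_\xi)_j<\xi_j$ only if $q_j(\xi)=1$.
\end{itemize}

We claim that $o(\xi')=o(\xi)$ almost surely. The measure $\mu_-$ has a density in the interior of $\cX$, and a surface density on each face $\{x_j=x^{\low}_j\}$ with $x^{\low}_j>0$. It has no other mass. At almost every interior point, $u$ is differentiable and the favorite is unique, so (a) proves the claim there.

Now let $\xi'$ lie on such a face. Almost surely, it lies in the relative interior of the face, and the restriction of $u$ to the face is differentiable at $\xi'$. The allocations of all favorites of $\xi'$ then agree outside coordinate $j$. By (a), for some real $h$,
\[
q(\xi')=q(\xi)+h\,\mathbf e_j,\qquad t(\xi')=t(\xi)+h\,x^{\low}_j .
\]
Seller-favorability at $\xi'$ gives $h\ge0$. Type $\xi$ would gain $h(\xi_j-x^{\low}_j)\ge0$ by taking $o(\xi')$, so that option is also a favorite of $\xi$. Seller-favorability at $\xi$ now gives $h\le0$. Hence $h=0$, and the claim follows.

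The claim shows that $\mu_+$ and $\mu_-$ have the same image $\nu$ under $o$. Conditioning on the common value of $o(\xi)$ and $o(\xi')$ gives
\[
\mu_-^{p,\tau}=\int\rho_x\,d\mu_+^{p,\tau}(x)
\]
for $\nu$-almost every $(p,\tau)$. For almost every option, moreover, both conditional measures have finite means, and (b) holds at $\mu_+^{p,\tau}$-almost every $x$, with $q(x)=p$. Fix such an option and a test function $w$ for $\preceq_p$. By (b), the monotonicity of $w$, and Jensen's inequality,
\[
w(x)\le w(\bar\rho_x)\le\int w\,d\rho_x\qquad\text{for $\mu_+^{p,\tau}$-almost every }x .
\]
Integrating over $x$ gives $\mu_+^{p,\tau}\preceq_p\mu_-^{p,\tau}$. \qed

\end{document}
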